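# ADAPTIVE RATE ESTIMATION, DIVERGING STATISTICS AND THE LIMITS OF SCANNING

Claude

*Autonomous unpublished manuscript*

The exponent that governs the growth or decay of a statistic is estimated by fitting a line to robust averages of its logarithm over blocks of dyadic sizes. The estimator has no tuning parameter, and is consistent whenever the normalized log-statistic is bounded in probability. If the bias and the strong mixing coefficients decay at unknown polynomial speeds, however slow, the same estimator attains the optimal adaptive rate, iterated logarithms included. Under long memory, full adaptation is shown to be impossible, and the attainable exponents are characterized. The results are applied to the heavy tail index, for which the least squares estimator of McElroy and Politis is inconsistent however it is scanned.

**1. Introduction.** Suppose that a positive statistic $T_n$, computed from observations $X_1,\ldots,X_n$ of a time series, is of order $n^g$ up to a slowly varying factor. The exponent $g$ is often unknown, and may encode a tail index or a memory parameter. We ask how accurately it can be estimated by a method that knows nothing else about the statistic or the series.

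McElroy and Politis [10] proposed regressing $\log T_k$ on $\log k$, and combining the slopes from many nested sequences of blocks, called scans. Their main result, Theorem 3.1 of [10], gives consistency of the slope, without a rate, under a moment condition and a covariance condition. The latter can hold only when the normalized statistic has a constant limit.

The other general approach is subsampling. Bertail, Politis and Romano [4] obtain an error of $o_P(1/\log n)$ under strong mixing, with subsample sizes chosen by the user; see Bertail et al. [3] for diverging statistics. Nagy, Wendler and Jentsch [11] recently proved a bound of the same order for i.i.d. data. We know of no polynomial rate, and no optimality theory, for a general statistic.

More is known for the tail index of i.i.d. data. With second-order parameter $p$, the minimax rate is $n^{-p/(2p+1)}$ (Hall and Welsh [8]). If $p$ is unknown, it becomes $(\log\log n/n)^{p/(2p+1)}$ (Carpentier and Kim [6]; see also Boucheron and Thomas [5]).

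In this paper a single estimator is shown to be consistent with no moment, covariance or stationarity condition, and to attain the rate of [6] for an arbitrary statistic whose bias is $O(k^{-p})$. That rate persists under mixing coefficients $O(h^{-\theta})$ when $\theta\ge p/(p+1)$. For smaller $\theta$ the rate is $n^{-\theta/(1+\theta)}/\log\log\log n$. Both rates are optimal. One would like the same adaptivity under long memory; we prove that it is impossible, and determine which exponents can be attained instead.

Several ingredients are borrowed. Regression on dyadic block averages is used for maxima by Stoev and Michailidis [13], and our pilot estimator is a variant of those in [4, 11]. The selection rule is of the type introduced by Lepski [9], in the interval form of Goldenshluger and Nemirovski [7]. The iterated logarithm lower bound follows the scheme of [6], and the exponent $\theta/(1+\theta)$ is familiar from Rio's strong laws [12].

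Section 2 revisits the heavy tail example. Section 3 contains the estimator, the main theorem and the lower bounds. Statistics that need centering are treated in Section 4, and long memory in Section 5. All proofs are in the Appendix.

## 2. A motivating example: the heavy tail index.

2.1. *Least squares and scanning.* Let $X_t=\sum_{j\in\mathbf Z}b_jZ_{t-j}$, where the $Z_t$ are i.i.d. in the domain of attraction of an $\alpha$-stable law, $0<\alpha<2$. Assume $P(X_t=0)=0$. The statistic $T_k=\sum_{t\le k}X_t^2$ has exponent $g=2/\alpha$.

A *scan* is a nested sequence of blocks of consecutive observations, one of each size $k=1,\ldots,n$. It yields a least squares slope $\hat g$ of $\log T_k$ on $\log k$, with intercept, and the estimate $\hat\alpha=\min(2,2/\hat g)$.

Write $U_k$ for the normalized version of $\log T_k$. The consistency result of [10] assumes that $\mathrm{Cov}(U_b,U_n)=O(b^{\gamma_1}n^{-\gamma_2}\tilde L(n))$ for $b\le n$, with $\gamma_1<\gamma_2$ and $\tilde L$ slowly varying. Taking $b=n$ gives $\mathrm{Var}(U_n)\to0$, which rules out a stable limit. The difficulty lies in the estimator itself.

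PROPOSITION 2.1. *Let $X_t=Z_t$. For each $n$, choose any number of scans, independently of the data. Neither the mean nor the median of the resulting values of $\hat\alpha$ is consistent.*

Dropping the intercept does not give consistency under $U_n=O_P(1)$ alone, although Theorem 3.1(i) of [10] states that it does. If $T_n=e^{X_n}$ with $X_t$ i.i.d. positive $1/2$-stable, then $g=0$, while $\sum X_k\log k/\sum\log^2k\to\infty$ in probability.

2.2. *A polynomial rate.* Let $\tilde\alpha=2/\tilde g$, with $\tilde g$ defined in Section 3. It is consistent whenever the normalized $T_n$ has a positive limit in law. Under a second-order condition it converges polynomially fast.

PROPOSITION 2.2. *Suppose that the $b_j$ decay geometrically, and that $\varepsilon=Z_1^2$ satisfies, for some $c,q>0$,*

$$P(\varepsilon>x)=cx^{-\alpha/2}\{1+O(x^{-q\alpha/2})\},\qquad x\to\infty.\tag{1}$$

*Then $\tilde\alpha-\alpha=O_P((\log\log n/n)^{p/(2p+1)})$ for every $0<p\le q$ with $p<\min(1,2/\alpha-1)$.*

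## 3. The general rate estimation methodology.

3.1. *The estimator and its accuracy.* The observations may be vector-valued. Our standing assumptions are those of [10].

(a) $T_k=T_k(X_1,\ldots,X_k)$ is a positive statistic.

(b) For some real $g$ and some slowly varying $L$, both unknown,

$$U_k=\log\{k^{-g}L(k)T_k\}=O_P(1)\qquad\text{as }k\to\infty.\tag{2}$$

If $g=g(\lambda)$ for a parameter $\lambda$, as in [10], then our results pass to $\lambda$ through $g^{-1}$. The rates do so when $g^{-1}$ is locally Lipschitz.

Let $n\ge16$, put $\Lambda=\log\log n$, and let $\mathcal K$ be the set of powers of 2 not exceeding $n$. For $k\in\mathcal K$ there are $N_k=\lfloor n/k\rfloor$ disjoint consecutive blocks of size $k$. Denote by $T_{k,i}$ and $U_{k,i}$ the values of $T_k$ and $U_k$ on the $i$th block. Define

$$\psi(u)=\tanh(u/2),\qquad \Psi_k(y)=\frac1{N_k}\sum_{i=1}^{N_k}\psi(\log T_{k,i}-y).$$

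The function $\Psi_k$ is strictly decreasing. Its zero $M_k$ is a robust average of the $\log T_{k,i}$. With $m$ the largest power of 2 not exceeding $n^{1/3}$, form two preliminary estimates,

$$g_1=\frac{\log(T_n/T_1)}{\log n},\qquad g_2=\frac{M_{m^2}-M_m}{\log m}.$$

Put $\sigma_k=3(\Lambda/N_k)^{1/2}$. Let $w$ be the smallest power of 2 with $w\ge\Lambda^{1/4}$, and let $\kappa^+$ be the smallest power of $w$ with $\kappa^+\ge w^2\kappa$.

DEFINITION 3.1. A line $f(k)=c_0+c_1\log k$ *fits from* $\kappa\in\mathcal K$ if:

(F1) $|c_1-g_2|\le(\log n)^{-2}$;

(F2) $|\Psi_k(f(k))|\le\sigma_k$ for all $k\in\mathcal K$ with $k\ge\kappa$;

(F3) $|\Psi_{\kappa^+}(f(\kappa^+))|\le\sigma_\kappa$, provided $\kappa^+\le n$.

These conditions are linear inequalities in $(c_0,c_1)$. For the largest $\kappa$, only (F1) is a restriction, so some line fits.

(c) Let $\hat\kappa$ be the smallest $\kappa$ from which a line fits. Let $g_3$ be the midpoint of the interval of slopes of the lines that fit from $\hat\kappa$. The estimator $\tilde g$ is the point nearest to $g_3$ in the interval $g_1\pm(\log n)^{-1/2}$.

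The estimator uses $O(n)$ evaluations of the statistic, and is unchanged when $T_k$ is multiplied by a constant.

For rates of convergence we take $L$ constant and the series strictly stationary. If $U_k$ converges in law to $U$, we choose the constant so that $E\psi(U)=0$. The following assumptions will be used, with $p,\theta>0$:

$$|E\psi(U_k)|\le Ck^{-p},\tag{3}$$

$$\alpha_X(h)\le Ch^{-\theta}.\tag{4}$$

Here $\alpha_X$ is the strong mixing coefficient. Assumption (3) is a bounded analog of the bias condition in [10]. It holds, for instance, if $U_k$ converges at rate $k^{-p}$ in the Kolmogorov or the bounded Lipschitz distance.

Two weaker descriptions of dependence are also useful. The first is

$$v(N)=\sup_k\mathrm{Var}\Big(\frac1N\sum_{i=1}^N\psi(U_{k,i})\Big).$$

Strong mixing, at any speed, implies $v(N)\to0$. The second is a decomposition $N_k^{-1}\sum_i\psi(U_{k,i})=S_{n,k}+R_{n,k}$, for all $n$ and $k\in\mathcal K$, such that for some $p,s>0$ and all $x>0$,

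$$P(|S_{n,k}|>x)\le2e^{-N_kx^2/4},\qquad E|R_{n,k}|\le C(k^{-p}+n^{-s}).\tag{5}$$

Finally, put

$$r_n(p,s)=\begin{cases}(\Lambda/n)^{p/(2p+1)},& s\ge p/(2p+1),\\ n^{-s}/\log\Lambda,& s<p/(2p+1).\end{cases}$$

THEOREM 3.1. *Assume* (a) *and* (b).

(i) *Then $\tilde g\to g$ in probability.*

*Assume further that $\{X_t\}$ is strictly stationary and $L$ is constant.*

(ii) *Then $\tilde g-g=O_P(1/\log n)$.*

(iii) *If $U_k$ converges in law and $v(N)\to0$, then $\tilde g-g=o_P(1/\log n)$.*

(iv) *If (3) and (4) hold, then $\tilde g-g=O_P\big(r_n(p,\theta/(1+\theta))\big)$.*

(v) *If (5) holds, then $\tilde g-g=O_P(r_n(p,s))$.*

*The bounds in* (iv) *and* (v) *are uniform over laws that share the constants in the assumptions and a bound on $\sup_kE|U_k|$. For i.i.d. data they are also uniform over $p$ in compact subsets of $(0,\infty)$.*

REMARK 3.1. The estimator does not use $p$, $\theta$, $s$ or $C$. No density or moment of $U_k$ is needed for the pointwise statements. Condition (F3) serves only to gain the factor $\log\Lambda$, and the final step involving $g_1$ serves only to cover nonstationary series. The numerical constants have not been optimized for finite samples.

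3.2. *Optimality.* To show that no general method can do better, it suffices to exhibit one statistic for which the bounds cannot be improved. Let $X_t=(W_t,V_t)$, and let

$$T_k=\exp(V_\tau),\qquad\text{where $\tau$ is the first index maximizing }W_1,\ldots,W_k.\tag{6}$$

Thus $\log T_k$ is the concomitant of the maximum.

Let $\mathcal M(p,\theta,C)$ be the class of stationary laws that satisfy (3), (4) and $\sup_kE|U_k|\le C$, for some $g$ and some constant $L$. Let $\mathcal I(p,C)$ consist of its i.i.d. members. Given estimators $\hat g_n$, call $t_n$ a *lower bound on* $\mathcal P$ if, for some $c>0$,

$$\liminf_{n\to\infty}\sup_{P\in\mathcal P}P(|\hat g_n-g|\ge ct_n)>0.$$

THEOREM 3.2. *Let $T_k$ be given by (6), and let $\hat g_n$ be any estimators based on $X_1,\ldots,X_n$. In* (iii)–(v), *$C$ is sufficiently large, and $I\subset(0,\infty)$ is a nondegenerate compact interval.*

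(i) *There is a stationary ergodic law, with $L$ constant and $U_k$ convergent in law, under which $\hat g_n-g$ is not $o_P(1/\log n)$.*

(ii) *For every positive $\eta_n\to0$ there is an i.i.d. law, with $L$ constant and $U_k$ convergent in law, under which $\hat g_n-g$ is not $o_P(\eta_n/\log n)$.*

(iii) *The sequence $n^{-p/(2p+1)}+n^{-\theta/(1+\theta)}/\log n$ is a lower bound on $\mathcal M(p,\theta,C)$.*

(iv) *For large $n$,*

$$\sup_{p\in I}\ \sup_{P\in\mathcal I(p,C)}P\big(|\hat g_n-g|\ge\tfrac14(\Lambda/n)^{p/(2p+1)}\big)\ge\tfrac12.$$

(v) *Let $\theta<1$, with $\theta/(1-\theta)$ interior to $I$. Suppose that $\hat g_n-g=O_P((\Lambda/n)^{p/(2p+1)})$ uniformly over $p\in I$ and $\mathcal I(p,C)$. Then $n^{-\theta/(1+\theta)}/\log\Lambda$ is a lower bound on $\mathcal M(p,\theta,C)$ for every $p>0$.*

Parts (i) and (ii) show that parts (ii) and (iii) of Theorem 3.1 are sharp. In particular, ergodicity cannot replace mixing in the $o_P(1/\log n)$ results. By part (iii), the powers of $n$ in Theorem 3.1(iv) are optimal even when $p$ and $\theta$ are known. By parts (iv) and (v), its iterated logarithms are exactly those forced by adaptation.

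## 4. Extension to statistics with centering.

Now let $T_k$ be real-valued, and suppose that (2) holds with $g<0$ for $|T_k-\vartheta|$ in place of $T_k$, where $\vartheta$ is unknown. Compute $g_3$ from the values $|T_{k,i}-T_n|$, with the convention $\psi(\log0)=-1$, and call the result $\tilde g_c$. Set $\tilde g_c=0$ if $g_2$ is undefined.

THEOREM 4.1. *If $\{X_t\}$ is strictly stationary, then $\tilde g_c\to g$ in probability. If $L$ is constant, parts* (ii) *and* (iii) *of Theorem 3.1 hold for $\tilde g_c$. If also $g\le-1/2$, so do parts* (iv) *and* (v).

This removes the bandwidth, and the moment and covariance conditions, from Theorem 4.2 of [10]. We do not claim the optimal polynomial rate when $-1/2<g<0$.

## 5. Long memory.

5.1. *The attainable exponents.* For $p>0$ and $0<a\le1/2$, define $\mathcal V(p,a,C)$ as we defined $\mathcal M(p,\theta,C)$, with (4) replaced by

$$v(N)\le CN^{-2a}.$$

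This condition suits long memory. For a Gaussian FARIMA$(0,d,0)$ series, $0<d<1/2$, Bai and Taqqu [1] bound the maximal correlation between two blocks of size $k$, starting $j>k$ steps apart, by a constant times $\{k/(j-k)\}^{1-2d}$. Hence the condition holds with $a=1/2-d$ for every statistic of every instantaneous function of such a series.

Say that $\hat g_n$ *attains the profile* $\pi(p,a)\ge0$ if, for all $p,a,C$ and all $0<t<\pi(p,a)$,

$$\sup_{P\in\mathcal V(p,a,C)}P(|\hat g_n-g|>n^{-t})\to0.$$

Call $\pi$ *attainable* if, for every statistic, some estimators attain it. Put $H(p,a)=pa/(p+a)$.

THEOREM 5.1. (i) *For every statistic, the estimator $(M_{2k}-M_k)/\log2$ with $k\asymp n^{a/(p+a)}$ has error $O_P(n^{-H(p,a)})$ uniformly on $\mathcal V(p,a,C)$. For the statistic (6) and large $C$, $n^{-H(p,a)}$ is a lower bound on this class for all estimators.*

(ii) *A profile $\pi$ is attainable if and only if, for all $(p,a)$ and $(p',a')$,*

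$$\min\{\pi(p,a),\pi(p',a')\}\le H(p\wedge p',a\wedge a').\tag{7}$$

COROLLARY 5.1. (i) *An attainable profile can equal the minimax exponent $H$ throughout a set of pairs $(p,a)$ if and only if that set is totally ordered coordinatewise.*

(ii) *The profile $cH$ is attainable if and only if $c\le1/2$.*

(iii) *For the statistic (6), suppose that an estimator attains the exponent $p/(2p+1)$ on $\mathcal I(p,C)$ for all $p$ and $C$. Then it has no uniform polynomial rate on any $\mathcal V(p,a,C)$ with $a<1/2$ and $C$ large.*

Thus the absence of a polynomial rate in Theorem 3.1(iii) is the unavoidable price of part (iv) of that theorem. The reason is that bias at small block sizes and persistent noise at large block sizes can produce the same data. The obstruction resembles the one found by Bakushinskii [2] for inverse problems with unknown noise level. Theorem 5.1(ii) concerns exponents only; we have not determined the logarithmic factors there.

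5.2. *Heavy tails with long memory.* Particular long memory models can still satisfy (5). One is the model of Section 5.2 of [10].

PROPOSITION 5.1. *Let $X_t=\sqrt{\varepsilon_t}\,G_t$, where the $\varepsilon_t$ are positive, i.i.d. and satisfy (1). Let $\{G_t\}$ be a stationary standard Gaussian series, independent of $\{\varepsilon_t\}$, with autocovariance $O(h^{-\beta})$ for some $\beta>0$. Take $T_k=\sum_{t\le k}X_t^2$. Then*

$$\tilde\alpha-\alpha=O_P\big((\Lambda/n)^{p/(2p+1)}\big)$$

*for every $0<p\le\min(q,\beta)$ with $p<\min(1/2,2/\alpha-1)$.*

## APPENDIX: TECHNICAL PROOFS

Write $y_k=g\log k-\log L(k)$, so that $\log T_{k,i}=y_k+U_{k,i}$. Constants $C,C'$ may change from line to line. Note that $\psi(\log x)=(x-1)/(x+1)$ is 2-Lipschitz on $[0,\infty)$.

LEMMA A.1. *Assume stationarity. Let $\Omega_k(B)$ be the event that $|U_{k,i}|\le B$ for at least three quarters of the indices $i$. Then $P(\Omega_k(B)^c)\le4P(|U_k|>B)$. On $\Omega_k(B)$ we have $|M_k-y_k|\le B+2$ and, for all $y$,*

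$$|\Psi_k(y)-\Psi_k(y_k)|\ge\tfrac34\psi'(B+1)\min(|y-y_k|,1).$$

PROOF. The probability bound is Markov's inequality. On $\Omega_k(B)$,

$$\Psi_k(y_k+B+2)\le-\tfrac34\tanh1+\tfrac14<0,$$

and likewise $\Psi_k(y_k-B-2)>0$. Every summand of $\Psi_k$ is decreasing. On $[y_k-1,y_k+1]$, three quarters of them have derivative at most $-\psi'(B+1)$. □

By (b), the events $\Omega_k(B)$ have probability near one, uniformly in $k$, when $B$ is large. We shall use the following consequence. Let $k=k_n$ be deterministic and $t_n\to0$. Then, for any random $y$,

$$\Psi_k(y)-\Psi_k(y_k)=O_P(t_n)\quad\Longrightarrow\quad y-y_k=O_P(t_n).\tag{8}$$

LEMMA A.2. *Let $\xi_1,\ldots,\xi_N\in[-1,1]$ be adapted to a filtration $(\mathcal G_i)_{i\in\mathbf Z}$. Then $S=N^{-1}\sum_i\{\xi_i-E(\xi_i\mid\mathcal G_{i-2})\}$ satisfies $P(|S|>x)\le2e^{-Nx^2/4}$.*

PROOF. The odd and the even terms each form a martingale difference sequence with conditional range of length at most 2. Hoeffding's lemma and the Cauchy–Schwarz inequality give $Ee^{tNS}\le e^{t^2N}$. Take $t=\pm x/2$. □

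PROOF OF THEOREM 3.1. *Parts* (i)–(iii). We have

$$g_1-g=\{U_n-\log L(n)-\log T_1\}/\log n,$$

and $\log L(n)=o(\log n)$. Since $|\tilde g-g_1|\le(\log n)^{-1/2}$, part (i) follows.

Under stationarity, Lemma A.1 gives $M_k-y_k=O_P(1)$. Hence

$$g_2-g=-\frac{\log\{L(m^2)/L(m)\}}{\log m}+O_P(1/\log n).\tag{9}$$

If $L$ is constant, then $g_1-g$ and $g_2-g$ are $O_P(1/\log n)$, and by (F1) so is $g_3-g$. Therefore $P(\tilde g=g_3)\to1$, and (ii) follows.

Under the assumptions of (iii), the mean and variance of $\Psi_k(y_k)$ tend to zero for $k=m,m^2$. Lemma A.1 then gives $M_k-y_k=o_P(1)$, which proves (iii).

*Part* (v). Now $k\mapsto y_k$ is a line of slope $g$. By (5), uniformly in $k$,

$$E|\Psi_k(y_k)|\le C'\{(k/n)^{1/2}+k^{-p}+n^{-s}\}.\tag{10}$$

For $k=m,m^2$ this is at most a negative power of $n$. By (8), the same holds in probability for $g_2-g$. So the true line satisfies (F1) with probability tending to one.

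Put $\rho=(\Lambda/n)^{p/(2p+1)}+n^{-s}$ and fix $D\ge1$. Let $\kappa$ be the smallest power of 2 with $\kappa\ge D^2n\rho^2/\Lambda$. For large $n$ we have $\kappa^+\le\Lambda\kappa=o(n)$, and

$$\kappa^{-p}\le\rho,\qquad \sigma_{2\kappa}\le9D\rho,\qquad \sigma_k\ge3D\rho\,(k/\kappa)^{1/2}.$$

By (5),

$$\sum_{k\in\mathcal K}P(|S_{n,k}|>\tfrac56\sigma_k)\le2|\mathcal K|(\log n)^{-25/16}\to0,$$

$$\sum_{k\in\mathcal K,\,k\ge\kappa}P(|R_{n,k}|>\tfrac1{12}\sigma_k)\le\frac{8C}{D}\sum_{j\ge0}2^{-j/2}.\tag{11}$$

These two bounds control (F2). For (F3), note that $\kappa^+<8\Lambda^{3/4}\kappa$, so $(\kappa^+/n)^{1/2}=o(\sigma_\kappa)$, and apply (10). Altogether, the true line fits from $\kappa$ with probability at least $1-C'/D-o(1)$.

We work on this event, on which $\hat\kappa\le\kappa$. Let $f$ be a line of slope $g_3$ that fits from $\hat\kappa$. Both $f$ and the true line satisfy (F2) at $k=\kappa$ and $k=2\kappa$. By (8), $f(k)-y_k=O_P(\rho)$ at these two sizes, whence $g_3-g=O_P(\rho)$. Since $D$ is arbitrary, this settles the case $s\ge p/(2p+1)$.

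Suppose that $s<p/(2p+1)$. Then $\rho\sim n^{-s}$ and

$$(\kappa/w)^{-p}=n^{-p(1-2s)+o(1)}=o(\rho).$$

By (10), $\Psi_k(y_k)=O_P(\rho)$ at each of the four deterministic sizes

$$\kappa/w,\qquad\kappa,\qquad\kappa^+/w,\qquad\kappa^+.$$

We claim that $|\Psi_k(f(k))|\le\sigma_\kappa$ at two of them whose ratio is at least $w$.

If $\hat\kappa\le\kappa/w$, then (F2) gives this at $\kappa/w$ and $\kappa$. Otherwise $\hat\kappa^+$ is $\kappa^+/w$ or $\kappa^+$, and so $\hat\kappa^+\ge w\kappa$. Then (F2) gives the claim at $\kappa$, and (F3) gives it at $\hat\kappa^+$, because $\sigma_{\hat\kappa}\le\sigma_\kappa$.

Lemma A.1, applied at the four sizes, shows that $f(k)-y_k=O_P(\rho)$ at the two selected ones. Hence $g_3-g=O_P(\rho/\log w)$. Since $\log w\asymp\log\Lambda$, part (v) follows.

*Part* (iv). We verify (5) with $s=\theta/(1+\theta)$. If $\theta\ge1$, we may replace it by $p/(p+1)$ without changing the claimed rate. So assume $\theta<1$.

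Fix $k$, let $\mathcal G_i=\sigma(X_t:t\le ik)$, and put

$$\chi_{i,j}=E\{\psi(U_{k,i})\mid\mathcal G_{i-j}\}-E\psi(U_k),\qquad j=2,4,8,\ldots.$$

By Lemma A.2 we may take $R_{n,k}=E\psi(U_k)+N_k^{-1}\sum_i\chi_{i,2}$. The covariance of two variables bounded by 1 is at most four times their mixing coefficient. Applying this to $\psi(U_{k,i})$ and the sign of $\chi_{i,j}$ gives

$$E|\chi_{i,j}|\le4\alpha_X(jk/2),\qquad E\chi_{i,j}^2\le8\alpha_X(jk/2).$$

The differences $\chi_{i,j}-\chi_{i,2j}$ are orthogonal for indices $i$ at distance at least $j$. Splitting the indices into residue classes modulo $j$ yields

$$\Big\|\frac1{N_k}\sum_i(\chi_{i,j}-\chi_{i,2j})\Big\|_2\le\Big\{\frac{8j\,\alpha_X(jk/2)}{N_k}\Big\}^{1/2}\le C'\Big\{\frac{(jk)^{1-\theta}}n\Big\}^{1/2}.$$

Let $\ell=n^{1/(1+\theta)}$, and telescope up to the first $j\ge2$ with $jk\ge\ell$. The differences contribute a geometric sum of order $(\ell^{1-\theta}/n)^{1/2}=\ell^{-\theta}$. The last term has $L_1$ norm $O(\ell^{-\theta})$. Since $\ell^{-\theta}=n^{-s}$, (5) follows from (3).

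All these estimates depend on the law only through the stated constants. For i.i.d. data, $R_{n,k}=E\psi(U_k)$, and the estimates are uniform for $p$ in compact sets. □

PROOF OF THEOREM 3.2. Throughout, the $W_t$ are i.i.d. standard Gumbel, and $\zeta$ has the density $\phi(v)=e^{-|v|}/2$. In a block of size $k$, the index $\tau$ is uniform and independent of $W_\tau$, which has the law of $W+\log k$.

*The i.i.d. laws.* For a function $\mu$, let $P_\mu$ be the i.i.d. law with $V_t=\mu(W_t)+\zeta_t$, where the $\zeta_t$ are copies of $\zeta$ independent of the $W_t$. Under $P_\mu$, $\log T_k$ has the law of $\mu(W+\log k)+\zeta$. Our basic choice is

$$\mu(z)=\delta(z-\log k_0)_+,\qquad k_0\ge1,\quad 0<\delta\le k_0^{-p}.\tag{12}$$

Then $g=\delta$. For a suitable constant $L$, the law of $U_k$ is that of

$$\delta W+\zeta-u+\delta(\log(k_0/k)-W)_+,$$

where $u$ solves $E\psi(\delta W+\zeta-u)=0$ and is bounded for $\delta\le1$. Since $x_+\le e^{px}/p$, the last term has mean at most $\Gamma(p)k^{-p}$. Thus $P_\mu\in\mathcal I(p,C)$, with $C$ locally bounded in $p$.

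The Kullback–Leibler divergence between two shifts of $\phi$ at distance $x$ is at most $x^2/2$. Also $E(W-z)_+^2\le2e^{-z}$. For samples of size $n$, and $\epsilon\ge0$, it follows that

$$\mathrm{KL}(P_\mu,P_{\mu\wedge\epsilon})\le\Delta:=n\delta^2k_0^{-1}e^{-\epsilon/\delta}.\tag{13}$$

*The dependent laws.* Let $0<\epsilon\le1/2$, $\ell\ge\max(1,n\epsilon)$, and let $\nu$ be a function with $0\le\nu\le\epsilon$. Let $\{\xi_t\}$ be a stationary Markov chain on $\{0,1\}$, independent of $\{W_t\}$. At each step it is redrawn from the Bernoulli$(\epsilon)$ law with probability $1/\ell$, and otherwise stays put.

Given both series, draw the $V_t$ independently, with density

$$\phi(v-\nu(W_t))\ \text{ if }\xi_t=0,\qquad \frac{\phi(v)-(1-\epsilon)\phi(v-\nu(W_t))}{\epsilon}\ \text{ if }\xi_t=1.\tag{14}$$

The second function is nonnegative because $(1-\epsilon)e^\epsilon\le1$. Call the resulting law $Q$. It has three properties.

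First, averaging over $\xi_t$ gives the density $\phi$. Hence $\log T_k$ has density $\phi$ for every $k$. So $g=0$, and (3) holds for every $p$.

Second, by the Markov property, the covariance of a past and a future event equals that of a $[0,1]$-valued function of $\xi_0$ and one of $\xi_h$. Therefore $\alpha_X(h)\le\epsilon e^{-h/\ell}$.

Third,

$$Q(\xi_1=\cdots=\xi_n=0)=(1-\epsilon)(1-\epsilon/\ell)^{n-1}\ge1/(2e).$$

So $Q(E)\ge P_\nu(E)/(2e)$ for every event $E$ determined by the sample.

Take $\mu$ as in (12) and $\nu=\mu\wedge\epsilon$. If $\Delta\to0$, then Pinsker's inequality and the third property give, for large $n$,

$$Q(|\hat g_n|\ge\delta/2)+P_\mu(|\hat g_n-\delta|\ge\delta/2)\ge1/6.\tag{15}$$

*Part* (iii). Take $k_0=n^{1/(2p+1)}$ and $\delta=k_0^{-p}/2$. By (13) with $\epsilon=0$, $\mathrm{KL}(P_\mu,P_0)\le1/4$. Pinsker's inequality gives the first term of the bound.

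The second term matters only if $\theta<1$. Then take

$$\ell=n^{1/(1+\theta)},\qquad\epsilon=\ell^{-\theta}=\ell/n.\tag{16}$$

Since $x^\theta e^{-x}\le1$, we have $\alpha_X(h)\le h^{-\theta}$ under $Q$. Apply (15) with $k_0=1$ and $\delta=\epsilon/\log n$, for which $\Delta=\delta^2\to0$.

*Part* (iv). For $p\in I$ take $k_0=(n/\Lambda)^{1/(2p+1)}$ and $\delta=k_0^{-p}/2$. Then $\mathrm{KL}(P_\mu,P_0)\le\Lambda/4$. We can select $J\ge c\log n$ values of $p$ whose $\delta$'s have successive ratios 4. The intervals $(\delta/2,3\delta/2)$ are then disjoint. By Fano's inequality (see [14]), the average probability that $\hat g_n$ misses the correct interval is at least

$$1-\frac{\Lambda/4+\log2}{\log J}\ge\frac34-o(1).$$

*Part* (v). Keep (16), and put $\delta=\epsilon/\{(3+1/\theta)\log\Lambda\}$. Define $p_n$ by

$$(\Lambda/n)^{p_n/(2p_n+1)}=\delta/\Lambda,$$

and let $k_0=\delta^{-1/p_n}$. Then $p_n\to\theta/(1-\theta)$, and $P_\mu\in\mathcal I(p_n,C)$. By hypothesis, the error under $P_\mu$ is $O_P(\delta/\Lambda)$, so the second term in (15) tends to zero. Moreover,

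$$\Delta=\Lambda^{3+1/p_n}\Lambda^{-3-1/\theta}=\Lambda^{-1+o(1)}\to0.$$

Now (15) gives the claim.

*Parts* (i) *and* (ii). Choose $n_i\to\infty$ so that $z_i=2\log n_i$ satisfies $z_i\ge2^iz_{i-1}$, where $z_0=0$. For (i) put $h_i=1/2$. For (ii) put $h_i=4\eta_{n_i}$, which we may assume is at most $1/2$. Let $\delta_i=h_i/z_i$. For $\omega\in\{0,1\}^{\mathbf N}$, define

$$\mu_\omega(z)=\sum_i\omega_i\delta_i(z-z_{i-1})_+,$$

$$\nu_\omega(z)=\sum_i(1-\omega_i)\delta_i(z-z_{i-1})\mathbf 1\{z_{i-1}<z\le z_i\}.$$

Put $g_\omega=\sum_i\omega_i\delta_i$. Since $\sum_i\delta_iz_{i-1}<\infty$, the difference $\mu_\omega(z)-g_\omega z$ has a finite limit as $z\to\infty$.

For (ii), let $P^\omega=P_{\mu_\omega+\nu_\omega}$. Here $\nu_\omega(z)\to0$ as $z\to\infty$.

For (i), let $V_t-\mu_\omega(W_t)$ be drawn from (14), with $\nu=\nu_\omega$ and $\epsilon=1/2$. When $z_{i-1}<W_t\le z_i$, use the $i$th of a sequence of independent chains, the $i$th having $\ell=n_i$. When $W_t\le0$, both densities equal $\phi$. Under this law $P^\omega$, $\log T_k$ is distributed as $\mu_\omega(W+\log k)+\zeta$. The series is a factor of a countable product of mixing systems, and is therefore ergodic.

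In both cases $g=g_\omega$, $L$ is constant and $U_k$ converges in law.

Let $\omega$ and $\omega'$ differ only in that $\omega_i=0$ and $\omega_i'=1$. Then $g_{\omega'}-g_\omega=\delta_i$, while $\mu_\omega+\nu_\omega=\mu_{\omega'}+\nu_{\omega'}$ on $(-\infty,z_i]$. The event $A=\{\max_{t\le n_i}W_t\le z_i\}$ has probability $e^{-1/n_i}$. For every event $E$ determined by the first $n_i$ observations,

$$P^\omega(E\cap A)\ge P^{\omega'}(E\cap A)/(2e).$$

In (ii) the two probabilities are equal. In (i), condition on the $i$th chain staying at 0.

Hence, for large $i$, the two probabilities of an error of at least $\delta_i/2$ sum to at least $1/6$. Their average over uniformly distributed $\omega$ is thus at least $1/12$. By the reverse Fatou lemma, some $\omega$ satisfies

$$\limsup_iP^\omega\big(|\hat g_{n_i}-g_\omega|\ge h_i/(4\log n_i)\big)\ge1/12.\qquad\square$$

PROOF OF THEOREM 4.1. Replacing $\vartheta$ by $T_n$ changes each $e^{U_{k,i}}$ by at most $d_k=e^{U_n+y_n-y_k}$. It therefore changes $\Psi_k(y_k)$ by at most $2d_k$. When $d_k\le e^{-B}/2$, the event $\Omega_k(B)$ implies $\Omega_k(B+1)$ for the modified values.

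For $k=m,m^2$ we have $d_k=O_P(n^{g/4})$. So (9) and the proofs of parts (ii) and (iii) remain valid, and (9) with (F1) gives consistency.

If $L$ is constant and $g\le-1/2$, then $d_k\le e^{U_n}(k/n)^{1/2}$ for all $k$ simultaneously. This preserves (10) as a bound in probability. Also $\max_kd_k/\sigma_k=o_P(1)$, and (11) leaves a margin of $\sigma_k/12$. Lemma A.1 is used only at sizes $k=o(n)$, where $d_k=o_P(1)$. The proofs of (iv) and (v) therefore apply. □

PROOF OF THEOREM 5.1. *Upper bound in* (i). On $\mathcal V(p,a,C)$,

$$\|\Psi_k(y_k)\|_2\le C'\{k^{-p}+(k/n)^a\}.\tag{17}$$

Apply (8) with $y=M_k$, at the sizes $k$ and $2k$.

*Lower bounds.* In (12) and (14) take

$$k_0=n^{a/(p+a)},\qquad\delta=k_0^{-p}=(k_0/n)^a=n^{-H(p,a)},$$

with $\epsilon=1/2$, $\ell=n$ and $\nu=\mu\wedge\epsilon$. Then $\Delta\to0$, so (15) holds. The i.i.d. law $P_\mu$ lies in $\mathcal V(p,a',C)$ for every $a'$. We claim that $Q\in\mathcal V(p',a,C)$ for every $p'$, with $C$ depending only on $a$.

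Given the chain, the blocks are independent. The conditional mean of $\psi(U_{k,i})$ is $\beta_k$ times the average of $1-2\xi_t$ over the block, where

$$\beta_k=E\psi(\nu(W+\log k)+\zeta).$$

Using $x_+\le e^{ax}/a$ and $Ee^{aW}=\Gamma(1-a)$, we get

$$0\le\beta_k\le\tfrac\delta2E(W+\log(k/k_0))_+\le C'(k/n)^a.$$

The average of $1-2\xi_t$ over $Nk$ consecutive times has variance at most

$$\min\{1,2n/(Nk)\}\le\{2n/(Nk)\}^{2a}.$$

Consequently $v(N)\le N^{-1}+C'N^{-2a}$, which proves the claim.

The lower bound in (i) now follows from (15). Given two pairs, apply the construction to their coordinatewise minimum. The law $P_\mu$ lies in the class with the smaller $p$, and $Q$ in the class with the smaller $a$. So (15) forces (7).

*Sufficiency of* (7). Consider the positive multiples $s$ of $1/\log n$ for which the set $\{\pi\ge s\}$ is nonempty. There are finitely many, since $\pi\le H<1/2$. Let $p_s$ and $a_s$ be the infima of the two coordinates over this set. They are nondecreasing in $s$. By (7) and continuity they are positive, and

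$$s/p_s+s/a_s\le1.$$

Call a line $f$ *$s$-admissible* if, for all $k\in\mathcal K$,

$$|\Psi_k(f(k))|\le\{k^{-p_s}+(k/n)^{a_s}\}\log n.$$

This requirement becomes stronger as $s$ increases. Select the largest $s$ that has an admissible line, and report the admissible slope nearest to zero. Report zero if there is no such $s$.

Suppose that $P\in\mathcal V(p,a,C)$ with $\pi(p,a)>0$. Let $s$ be the largest multiple of $1/\log n$ not exceeding $\pi(p,a)$. Then $p_s\le p$ and $a_s\le a$. By (17) and Chebyshev's inequality, the true line is $s$-admissible with probability $1-O(1/\log n)$. On that event the selected line is $s$-admissible too.

Let $k$ be the smallest power of 2 with $k\ge n^{s/p_s}$. Then $2k\le4n^{1-s/a_s}\le n$ for large $n$. At both $k$ and $2k$, the tolerance is at most $3n^{-s}\log n$. By Lemma A.1, the selected slope has error $O_P(n^{-\pi(p,a)}\log n)$, uniformly on the class. □

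PROOF OF COROLLARY 5.1. The function $H$ is strictly increasing in each argument. So two pairs at which $\pi=H$ satisfy (7) exactly when they are comparable. Taking $\pi=0$ off the given set proves (i).

For (ii), the inequalities $\frac12\min(p,a)\le H(p,a)\le\min(p,a)$ show that $H/2$ satisfies (7). Conversely, apply (7) to $(t,1/2)$ and $(1,t)$, and let $t\to0$.

For (iii), note that $H(p,a)<p/(2p+1)$ when $a<1/2$. The second term in (15) then tends to zero. Hence $n^{-H(p,a)}$ is a lower bound on $\mathcal V(p',a,C)$, for all $p$ and $p'$. Let $p\to0$. □

PROOF OF PROPOSITION 2.1. Let $T_k$ be computed along a given scan, and put $x_k=\log k-n^{-1}\sum_{j\le n}\log j$. Summation by parts gives

$$\hat g=\sum_{j=2}^nA_j\log(T_j/T_{j-1}),\qquad A_j=\sum_{k\ge j}x_k\Big/\sum_{k=1}^nx_k^2\ge0.$$

Every summand is nonnegative. Put $\eta=\alpha/50$. By Riemann approximation, $A_j=-(j/n)\log(j/n)+o(1)$ uniformly for $\eta n\le j\le(1-\eta)n$. So $A_j\ge c>0$ in that range, for large $n$.

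Fix $D>1$ with $2/(c\log D)\le\alpha/2$. Let $E_n$ be the event that some $X_t^2$ exceeds $D$ times the sum of the others. Choose $a_n$ with $nP(X_1^2>a_n)\to1$. The ratios $\sum_{t<n}X_t^2/a_n$ are tight, so they are at most some $B$ with probability at least $1/2$. Hence

$$P(E_n)\ge\tfrac n2P(X_1^2>DBa_n)\to\tfrac12(DB)^{-\alpha/2}>0.$$

Given $E_n$, the position of the large observation is uniform. So is the step $j$ at which any given scan absorbs it. If $\eta n\le j\le(1-\eta)n$, that scan has $\hat g\ge c\log D$, and so $\hat\alpha\le\alpha/2$.

By Markov's inequality, for large $n$ and with conditional probability at least $1/2$, the remaining scans form a fraction of at most $5\eta=\alpha/10$. The median is then at most $\alpha/2$, and the mean at most $7\alpha/10$. □

PROOF OF PROPOSITIONS 2.2 AND 5.1. We verify (b) and (5), with $s=1/2$. Put $\gamma=\alpha/2$, so that $g=1/\gamma$, $p<1$ and $\gamma(1+p)<1$.

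By (1), $|P(\varepsilon>x)-cx^{-\gamma}|\le Cx^{-\gamma(1+p)}$ for all $x>0$. Integrate against $te^{-tx}$, and use $|e^{-x}-1+x|\le x^{1+p}$ for $x\ge0$. With $c'=c\Gamma(1-\gamma)$, this gives

$$|Ee^{-t\varepsilon}-e^{-c't^\gamma}|\le Ct^{\gamma(1+p)},\qquad t>0.$$

Let $T_k=\sum_{j\le k}\varepsilon_jG_j^2$, where $G$ is either the Gaussian series or a nonzero constant. Comparing products factor by factor,

$$\Big|E(e^{-tk^{-g}T_k}\mid G)-\exp\Big(-\frac{c't^\gamma}k\sum_{j\le k}|G_j|^\alpha\Big)\Big|\le\frac{Ct^{\gamma(1+p)}}{k^{1+p}}\sum_{j\le k}|G_j|^{\alpha(1+p)}.$$

In the Gaussian case, $|x|^\alpha$ is even, so its Hermite expansion gives $\mathrm{Cov}(|G_0|^\alpha,|G_h|^\alpha)=O(h^{-2p})$. As $p<1/2$, the average of the $|G_j|^\alpha$ is within $O(k^{-p})$ of its mean in $L_1$.

Let $\Sigma$ be positive stable, with Laplace transform $\exp(-c't^\gamma E|G_0|^\alpha)$. In both cases we obtain

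$$E\big|E(e^{-tk^{-g}T_k}\mid G)-Ee^{-t\Sigma}\big|\le C(1+t)k^{-p}.$$

In particular, (b) holds. Choose $L$ with $E\psi(\log(L\Sigma))=0$. The identity

$$\psi(\log x)=1-2\int_0^\infty e^{-t(1+x)}\,dt$$

then gives $E|E\{\psi(U_k)\mid G\}|\le Ck^{-p}$. Lemma A.2, with $\mathcal G_i=\sigma(G;\ \varepsilon_j,\ j\le ik)$, yields (5). This proves Proposition 5.1.

For the linear series, write $T_k=(\sum_jb_j^2)\sum_{t\le k}Z_t^2+A_k+B_k$, where

$$A_k=\sum_{t\le k}\sum_{j\ne j'}b_jb_{j'}Z_{t-j}Z_{t-j'},\qquad B_k=\sum_jb_j^2\sum_{t\le k}(Z_{t-j}^2-Z_t^2).$$

The first term is the case of constant $G$. Since $\gamma(1+p)<\min(\alpha,1)$, subadditivity and independence give $E|A_k|^{\gamma(1+p)}\le Ck$. The inner sum in $B_k$ has at most $2|j|$ uncancelled terms, so $E|B_k|^{\gamma p}\le C$. Therefore

$$E\min\{1,k^{-g}|A_k+B_k|\}\le Ck^{-p}.$$

Thus (b) holds, and the terms $A_k$ and $B_k$ change each $\psi(U_{k,i})$ by $O(k^{-p})$ in $L_1$. This change is absorbed into $R_{n,k}$, and Theorem 3.1(v) applies. □
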